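# Exact pulses of the dispersion-managed Ginzburg–Landau equation and of the unaveraged laser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersion-managed Ginzburg–Landau equation (DMGLE) is a formal average of a complex Ginzburg–Landau equation with periodic coefficients. Its solitons have been computed numerically, and they appear to be dispersion-managed Schrödinger solitons selected by the balance of gain and loss. We prove existence theorems for these solitons and for exactly periodic pulses of the unaveraged equation. First we construct pulses near the gain threshold, for any map period, any dispersion map and either sign of the average dispersion, without assuming weak filtering or weak nonlinear loss. We then treat weakly dissipative two-step maps of arbitrary strength. We give a variational principle for the selected soliton, and we show that exact pulses exist for an open and dense set of small perturbations of the dispersion curve, supported in any prescribed frequency window. Finally we prove that all pulses with positive mean gain are nonlinearly unstable in $H^1$.

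## 1. Introduction

A pulse in a femtosecond laser is strongly stretched and recompressed on each round trip. Biondini [1] modelled this by a complex Ginzburg–Landau equation (CGLE) with periodic coefficients and derived the DMGLE from it by a formal multiple-scale expansion. His computations indicated that gain and loss single out one soliton of the dispersion-managed nonlinear Schrödinger equation (DMNLSE) [2]. He asked whether stationary solutions of the DMGLE can be proved to exist, and whether the unaveraged equation has true periodic pulses. He also conjectured that the pulses are stable.

Much more is known in the conservative case. Ground states of the DMNLSE exist [3, 4], and the averaging has been justified on finite time intervals [3, 5], although the unaveraged pulses are expected to radiate [6]. Dissipative dispersion-managed pulses have been studied with reduced models and numerics [7, 8]. Their Floquet theory has been developed for a pulse that is assumed or computed [9, 10].

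For constant coefficients there is an explicit chirped pulse [11], whose robustness is suggested by dimension counting [12]. Its persistence under coupling to a diffusive mode is studied in [13], and standing waves near the unchirped case are constructed in [14]. We know of no existence proof for the DMGLE, or for its unaveraged counterpart, in the regime of gain and saturation considered in [1].

Here we treat both existence questions with one fixed-point formulation. Near threshold, the key step is an exact proof that the chirped pulse is nondegenerate for every value of the chirp. For strong maps the soliton is not explicit and the dissipative equation has no variational structure. There we combine a variational selection principle with a parity argument. The result for strong maps is generic in the dispersion curve, and section 6 states what this leaves open.

Section 2 sets up the fixed-point problem. Section 3 constructs pulses near threshold, and section 4 treats strong maps. Section 5 concerns stability and section 6 contains concluding remarks. The parity argument is given in the Appendix.

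## 2. From the CGLE to a fixed-point problem

*The model.* With $\zeta=t/t_a$ and $x\in\mathbb R$, consider

$$
iq_t+\tfrac12\big[\Delta(\zeta)/t_a+d-ib\beta(\zeta)\big]q_{xx}+n(\zeta)|q|^2q=i\big[g+G'(\zeta)\big]q. \tag{2.1}
$$

Here $d,g\in\mathbb R$ and $b>0$. The functions $\Delta,\beta,n,G,G'$ are bounded, measurable and 1-periodic, and only $n$ may be complex. We assume that $\Delta$ has mean zero and that $\beta\ge0$ has mean one. The filter may therefore be absent from most of the cavity.

Let $\Xi$ be a primitive of $\Delta$, and put

$$
T_r=e^{ir\partial_x^2/2},\qquad Q_r(f)=T_{-r}\big(|T_rf|^2T_rf\big),\qquad \tilde n=n\,e^{2t_aG}.
$$

The substitution $q=e^{i\omega t+t_aG(\zeta)}T_{\Xi(\zeta)}u(\zeta)$ transforms (2.1) exactly into

$$
\frac{i}{t_a}u_\zeta=\big[\lambda+\tfrac12(d-ib\beta)P\big]u-\tilde n\,Q_\Xi(u),\qquad \lambda=\omega+ig. \tag{2.2}
$$

The operator $P$ has symbol $P(k)=k^2$. In section 4 we also allow $P(k)=k^2+\rho(k)\ge0$, with $\rho$ bounded and even. The stationary DMGLE is

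$$
Df=\int_0^1n\,Q_\Xi(f)\,d\zeta,\qquad D=\lambda+\tfrac12(d-ib)P, \tag{2.3}
$$

and we regard it as the case $t_a=0$ of (2.2). (In [1] the oscillating part of the filter is put into $\Xi$, as an imaginary term of order $t_a$. We keep it in $\beta$.)

Let $X$ be the even functions in $H^1(\mathbb R;\mathbb C)$, and let $Y\supset X$ be the continuous 1-periodic $X$-valued functions. A *pulse* is a nonzero solution $u\in Y$ of (2.2), or a nonzero solution in $X$ of (2.3) when $t_a=0$. The field $q$ of a pulse repeats exactly after each round trip, up to a phase.

Derivatives of maps are understood over $\mathbb R$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. Pairing (2.2) with $u$ gives the energy balance

$$
g\int_0^1\|u\|_2^2\,d\zeta=\int_0^1\Big[\tfrac b2\beta\langle u,Pu\rangle+\operatorname{Im}\tilde n\,\|T_\Xi u\|_4^4\Big]d\zeta. \tag{2.4}
$$

*Properties of the nonlinearity.* We use three elementary facts.

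- **(Q1)** $Q_r$ is a bounded cubic map on $H^1$, uniformly in $r$. It commutes with constant phases, with reflection and, by Galilean invariance, with multiplication by $e^{i\xi x}$. Also $\overline{Q_r(f)}=Q_{-r}(\bar f)$.
- **(Q2)** As a cubic map $H^1\to H^{-1}$, $Q_r-Q_{r'}$ has norm $O(|r-r'|)$. Indeed $T_r-T_{r'}$ obeys this bound, and $H^1$ functions are multipliers on $H^{-1}$.
- **(Q3)** $Q_r'(f):H^1\to L^2$ is compact, because $T_rf$ vanishes at infinity.

*The periodic linear problem.* Filtering removes the resonances that cause radiation in the conservative problem.

**Lemma 1.** *Suppose that $|\lambda|,|d|,b,\|\beta\|_\infty,\|\rho\|_\infty\le C_0$ and $|D(k)|\ge(1+k^2)/C_0$. There is $C=C(C_0)$ such that, for $0<t_a\le b/C$ and every bounded measurable periodic $X$-valued $F$, the equation*

$$
(i/t_a)u_\zeta=\big[\lambda+\tfrac12(d-ib\beta)P\big]u-F
$$

*has a unique solution $u=\mathcal G(\lambda)F\in Y$, and*

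$$
\Big\|\mathcal G(\lambda)F-D^{-1}\!\int_0^1F\,d\zeta\Big\|_Y\le C\,\frac{t_a}{b}\,\sup_\zeta\|F\|_{H^1}.
$$

*The $\lambda$-derivative of the difference obeys the same bound.*

*Proof.* Let $z=it_aD(k)$. Variation of constants and periodicity give

$$
\hat u(\zeta)=\frac{it_a}{1-e^{-z}}\int_{\zeta-1}^{\zeta}E\,\hat F(\zeta')\,d\zeta',\qquad
E=\exp\Big(-it_a\int_{\zeta'}^{\zeta}\big[\lambda+\tfrac12(d-ib\beta)P(k)\big]\Big).
$$

Since $\beta P\ge0$, we have $|E|\le C$ and $|E-1|\le Ct_a(1+k^2)$.

The function $m(z)=(1-e^{-z})^{-1}-z^{-1}$ is bounded for $|z|\le\pi$. If $|z|>\pi$, then $t_aP(k)$ is bounded below. Hence $\operatorname{Re}z=t_a(bP/2-g)$ is at least a constant times $b$, and $|m(z)|\le C/b$.

The kernel $(D^{-1}+it_am)E$ therefore differs from $D^{-1}$ by at most $Ct_a/b$, uniformly in $k,\zeta,\zeta'$. The derivative bound follows from Cauchy's estimate. ∎

For $t_a=0$ put $\mathcal GF=D^{-1}\int_0^1F\,d\zeta$. Pulses are then the nonzero solutions of

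$$
u=K(u,\lambda):=\mathcal G(\lambda)\big[\tilde n\,Q_\Xi(u)\big]. \tag{2.5}
$$

## 3. Pulses near threshold

In this section $P(k)=k^2$, and $t_a\ge0$ and all coefficients other than $g$ are fixed. Let $\bar n=\int_0^1\tilde n\,d\zeta$ and assume that $\bar n/(d-ib)\notin(-\infty,0]$.

The argument of $(1+i\nu)(2+i\nu)$ increases from $-\pi$ to $\pi$ as $\nu$ runs over $\mathbb R$. So there are unique $\nu\in\mathbb R$ and $A>0$ with

$$
(d-ib)(1+i\nu)(2+i\nu)=2\bar nA^2.
$$

Put $\kappa=1+i\nu$ and $\lambda_0=\omega_0+ig_0=\frac12(d-ib)\kappa^2$. Then $f=A\operatorname{sech}^\kappa x$ is the classical solution [11] of

$$
\lambda_0f-\tfrac12(d-ib)f''=\bar n|f|^2f.
$$

Its energy balance shows that $g_0>0$ whenever $\operatorname{Im}\bar n\ge0$.

**Theorem 1.** *Suppose that $g_0\ne0$. For all small $\eta>0$ there is a pulse with gain $g=g_0\eta^2$, of the form $u(\zeta,x)=\eta\,v(\zeta,\eta x)$, where*

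$$
\|v-A\operatorname{sech}^\kappa\|_Y+|\omega/\eta^2-\omega_0|\le C\eta^2.
$$

*Up to a constant phase, it is the only pulse with this gain for which the left side is below a certain constant independent of $\eta$.*

*Linear modes.* The proof rests on the following nondegeneracy statement.

**Lemma 2.** *Let $\nu\in\mathbb R$ and $f=\operatorname{sech}^\kappa x$. Suppose that $\varphi\in X$ and $\mu\in\mathbb C$ satisfy*

$$
\varphi''=\kappa^2\varphi-\kappa(\kappa+1)\big(2|f|^2\varphi+f^2\bar\varphi\big)+\mu f.
$$

*Then $\mu\in\mathbb R\kappa^2$. If $\mu=0$, then $\varphi\in\mathbb R\,if$.*

*Proof.* Write $\tau=\tanh x$, $S=\operatorname{sech}^2x$, $\mu=\mu_1+i\mu_2$ and $\varphi=(\alpha+i\theta)f$, with $\alpha,\theta$ real and even. The equation becomes

$$
\begin{aligned}
\alpha''-2\tau(\alpha'-\nu\theta')+2(2-\nu^2)S\alpha&=\mu_1,\\
\theta''-2\tau(\theta'+\nu\alpha')+6\nu S\alpha&=\mu_2.
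\end{aligned}
$$

The combinations $Z=\theta'-\nu\alpha'$ and $H=\tau\theta'-\nu S\alpha$ satisfy the closed system

$$
Z'=2(1+\nu^2)H+\mu_2-\nu\mu_1,\qquad H'=(1-3\tau^2)Z+4\tau H+\mu_2\tau. \tag{3.1}
$$

Eliminating $H$, we find that the odd function $w=SZ$ solves

$$
w''+\nu^2(4-6S)w=-2\operatorname{Im}(\mu\bar\kappa^2)\,\tau S. \tag{3.2}
$$

Because $\varphi,\varphi',\varphi''$ are bounded, $w$ and $w'$ are $O(e^{-|x|})$.

Let $\chi$ solve the homogeneous equation with $\chi(0)=0$ and $\chi'(0)=1$. It grows at most linearly. Define

$$
I_j=\int_0^\infty\chi u_j\,dx,\qquad u_j=\tau\operatorname{sech}^jx.
$$

Testing (3.2) against $\chi$ gives $\operatorname{Im}(\mu\bar\kappa^2)I_2=0$. Since $u_j''=j^2u_j-(j+1)(j+2)u_{j+2}$, two integrations by parts give

$$
(j^2+4\nu^2)I_j=\big[(j+1)(j+2)+6\nu^2\big]I_{j+2}.
$$

Thus $I_2,I_4,\dots$ all have the same sign. As $j\to\infty$ the weight $u_j$ concentrates at $0^+$, where $\chi>0$. Hence $I_2>0$, and so $\mu\in\mathbb R\kappa^2$.

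Now let $\mu=0$. The homogeneous form of (3.2) is an exponentially small perturbation of $w''+4\nu^2w=0$ at infinity, so it has no nonzero decaying solution. Therefore $Z=0$, and (3.1) gives $H=0$.

If $\nu\ne0$, then $H(0)=0$ gives $\alpha(0)=0$. As $\alpha'(0)=\theta'(0)=0$, uniqueness for the initial value problem shows that $\alpha=0$ and $\theta$ is constant.

If $\nu=0$, then $\theta'=0$, and $\alpha f$ is an even decaying solution of $\psi''=(1-6S)\psi$. The decaying solutions are multiples of the odd function $f'$, so again $\alpha=0$. ∎

*Proof of Theorem 1.* The function $v$ solves (2.2) with $(t_a,\Xi,\lambda)$ replaced by $(\eta^2t_a,\eta^2\Xi,\lambda/\eta^2)$ and with $\tilde n$ unchanged. Write $\lambda/\eta^2=\Omega+ig_0$.

At $\Omega=\omega_0$ the symbol $D=\frac12(d-ib)(\kappa^2+k^2)$ does not vanish. By Lemma 1 and (Q2), on a fixed neighbourhood of $(A\operatorname{sech}^\kappa,\omega_0)$ the rescaled map (2.5) is within $O(\eta^2)$ in $C^1$ of

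$$
K_0(v,\Omega)=D^{-1}\int_0^1\tilde n\,|v|^2v\,d\zeta.
$$

Consider the map $(v,\Omega)\mapsto\big(v-K_0,\operatorname{Im}v(0,0)\big)$ on $Y\times\mathbb R$. It vanishes at $(A\operatorname{sech}^\kappa,\omega_0)$, and by (Q3) its derivative there is Fredholm of index zero.

An element $(A\varphi,\dot\Omega)$ of the kernel is independent of $\zeta$ and satisfies the equation of Lemma 2 with $\mu=2\dot\Omega/(d-ib)$. Hence the real number $\dot\Omega$ lies in $\mathbb R\lambda_0$, and it vanishes because $g_0\ne0$. Lemma 2 and the phase condition then give $\varphi=0$.

The derivative is thus invertible. The contraction mapping theorem gives existence, local uniqueness and the estimate. ∎

## 4. Strong maps and soliton selection

We now take the two-step Ti:sapphire map of [1], with any strength $s>0$ and with $d>0$. Thus $n=(1+ic)n_0(\zeta)$, where $n_0$ is the normalized indicator function of the crystal. Inside the crystal $\Xi$ runs linearly over $[-a,a]$, with $a=s/4$. Put $\delta=d/2$ and

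$$
Q=\frac1{2a}\int_{-a}^aQ_r\,dr,\qquad N(f)=\frac1{2a}\int_{-a}^a\|T_rf\|_4^4\,dr,\qquad M(f)=\|f\|_2^2,\qquad y(f)=\frac{\langle f,Pf\rangle}{M(f)}.
$$

Solitons of the DMNLSE solve

$$
(\omega+\delta P)f=Q(f). \tag{4.1}
$$

By (Q1), $Q$ commutes with complex conjugation.

Fix any compact interval $W\subset(0,\infty)$ with nonempty interior, and any integer $j_0\ge0$. Let $\mathcal R$ be the Banach space of real even $C^{j_0}$ functions that vanish outside $W\cup(-W)$. We take $P(k)=k^2+\rho(k)$ with $\rho\in\mathcal R$ small. The window $W$ may be arbitrarily narrow and arbitrarily far from the centre of the pulse spectrum.

*The selection principle.* Fix $\gamma>0$ and $\ell\in(0,1]\cup\{-1\}$, and define

$$
h(y)=\gamma-\ell\delta y,\qquad J_\rho(f)=\frac{N(f)}{M(f)^2}\,h\big(y(f)\big)_+^{2/\ell}. \tag{4.2}
$$

This functional is unchanged when $f$ is multiplied by a nonzero constant. Where $J_\rho>0$, we call $f$ *balanced* if $N/M=h(y)$; every such ray contains a balanced function. At a balanced $f$, differentiation gives

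$$
d\log J_\rho(f)[\varphi]=\frac4N\operatorname{Re}\big\langle Q(f)-(\omega+\delta P)f,\varphi\big\rangle,\qquad\omega=h(y)-\delta y. \tag{4.3}
$$

Critical points of $J_\rho$ are therefore the balanced solitons, up to scalar multiples. The word has the following meaning.

- If $\ell=b/(cd)>0$ and $\gamma=g/c$, then $f$ is balanced exactly when $gM=\frac b2\langle f,Pf\rangle+cN$. This is the gain–loss balance (2.4).
- If $\ell=-1$, a soliton is balanced exactly when $\omega=\gamma$.

Let $\mathbb S$ be the real functions in $X$ with $M=1$, and let $J_\rho^*=\sup_{\mathbb S}J_\rho$. Let $\mathcal S_\rho$ be the set of solutions $(f,\omega)$ of (4.1) with $f\in X$ balanced and $J_\rho(f)=J_\rho^*$. Call $\rho$ *regular* if $J_\rho|_{\mathbb S}$ has exactly one pair of maximizers $\pm f$ and its Hessian there is nondegenerate.

**Theorem 2.** *For all $s,d,\gamma,\ell$ and $W$ as above there is an open ball $\mathcal B\subset\mathcal R$, centred at $0$, with the following properties.*

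*(i) For $\rho\in\mathcal B$ the supremum $J_\rho^*$ is attained and $\mathcal S_\rho$ is compact. The regular $\rho$ form an open dense subset of $\mathcal B$.*

*(ii) Let $\rho\in\mathcal B$ be regular and let $r>0$. There is $\varepsilon>0$ such that the following hold whenever $0<b\le\varepsilon$, $|c|\le\varepsilon$ and $0\le t_a\le\varepsilon b$.*

- *Prescribed gain. If $\ell>0$, $b=\ell cd$ and $g=c\gamma$, then there is a pulse with $(u,\omega)$ within distance $r$ of $\mathcal S_\rho$.*
- *Prescribed propagation constant. If $\ell=-1$, then for some $g$ there is a pulse with $\omega=\gamma$ and with $(u,\omega)$ within distance $r$ of $\mathcal S_\rho$.*

Neither $s$ nor $\gamma$ needs to be small.

*Compactness.* We first show that near-maximizers cannot split. Let

$$
B_\omega(f)=\frac{N(f)}{\langle f,(\omega+\delta P)f\rangle^2},\qquad\Lambda(\omega)=\sup_{H^1\setminus\{0\}}B_\omega.
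$$

**Lemma 3.** *Let $\rho=0$ and $J_0(f)\ge0.99J_0^*$. Put $p=\delta y/h(y)$ and $\omega=(1-p)h(y)$. Then $p\le0.55$ and $B_\omega(f)\ge0.51\Lambda(\omega)$.*

*Proof.* Let $V=\sqrt{6a}\,N/M^2$ and $\sigma=2ay$. We use the sharp Gagliardo–Nirenberg inequality and the sharp Strichartz inequality [15]:

$$
\|u\|_4^4\le3^{-1/2}\|u\|_2^3\|u'\|_2,\qquad\int_{\mathbb R}\|T_rf\|_6^6\,dr\le3^{-1/2}\|f\|_2^6.
$$

Together with the Cauchy–Schwarz inequality, they give for every function

$$
V\le U(\sigma):=\min(\sigma,\sqrt3)^{1/2}.
$$

A real Gaussian has $V=L(\sigma):=\sqrt{3/\pi}\,\sigma^{-1/2}\operatorname{arcsinh}\sigma$. Since $\operatorname{arcsinh}\sigma/\sigma$ decreases,

$$
L\ge0.743\,U\ \text{ for }\sigma\le\sqrt3,\qquad L\ge0.883\,U\ \text{ for }\sigma\le\sqrt3/2.
$$

For $\theta>0$ put $z=p(\theta-1)$, so that $h(\theta y)=(1-\ell z)h(y)$. If $z<1$, Bernoulli's inequality gives $(1-\ell z)^{1/\ell}\ge1-z$. Comparing $f$ with the Gaussian whose value of $y$ is $\theta y(f)$, we obtain

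$$
V(f)\ge0.99\,L(\theta\sigma)(1-z)^2\qquad(z<1). \tag{4.4}
$$

Choose $\theta\sigma=\frac12\min(\sigma,\sqrt3)$. Then $\theta\le\frac12$, and (4.4) gives

$$
1\ge0.99\cdot0.883\cdot2^{-1/2}(1+p/2)^2.
$$

Hence $p\le0.55$.

Next, $\omega+\delta\theta y=(1+z)h(y)$. It therefore suffices to prove

$$
V(f)\ge0.51\sup_{\theta>0}\frac{U(\theta\sigma)}{(1+z)^2}.
$$

Let $z_1$ correspond to $\theta\sigma=\sqrt3$. We have $z_1\ge-0.4$, for otherwise (4.4) would give $V(f)>U(\sqrt3)$.

For $z\ge z_1$ the quotient decreases. For $z\le z_1$ it is proportional to $(p+z)^{1/2}(1+z)^{-2}$, which peaks at $z=(1-4p)/3\in[-0.4,1/3]$. So the supremum is attained at some $z\le z_1$ with $|z|\le0.4$. At that point (4.4) gives

$$
V(f)(1+z)^2\ge0.99\cdot0.743\cdot0.84^2\,U(\theta\sigma)>0.51\,U(\theta\sigma).\qquad∎
$$

Since $N/M^2$ is bounded, $J_\rho\to J_0$ uniformly as $\rho\to0$. Also $h=\gamma/(1+\ell p)$. We can therefore choose $\mathcal B$ so that $J_\rho^*>0.995J_0^*$ for $\rho\in\mathcal B$, and so that the following holds uniformly for balanced $f$ with $J_\rho(f)\ge0.995J_0^*$. The numbers $\omega=h-\delta y$ and $M$ lie in a compact subset of $(0,\infty)$, the function $f$ is bounded in $H^1$, and

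$$
1/N(f)=B_\omega(f)\ge0.505\,\Lambda(\omega). \tag{4.5}
$$

**Lemma 4.** *Let $\rho_j\to\rho$ in $\mathcal B$. Let $f_j\in X$ be balanced, with $J_{\rho_j}(f_j)\ge0.995J_0^*$ and $dJ_{\rho_j}(f_j)\to0$. Then a subsequence of $f_j$ converges in $X$.*

*Proof.* Pass to a subsequence with $\omega_j\to\omega>0$ and $f_j\rightharpoonup f$. By (4.3) and local compactness, $f$ solves (4.1). Write $\|v\|_*^2=\langle v,(\omega+\delta P)v\rangle$ and $v_j=f_j-f$.

We have $\|f_j\|_*^2=N(f_j)+o(1)$ and $\|f\|_*^2=N(f)$. By the Brezis–Lieb lemma [16], along a further subsequence $\|v_j\|_*^2$ and $N(v_j)$ have a common limit $m$. By (4.5),

$$
m\le\limsup N(f_j)<2/\Lambda(\omega).
$$

Choose a smooth $\chi\ge0$ that vanishes for $x\le-1$ and satisfies $\chi(x)^2+\chi(-x)^2=1$. Since $\chi'$ has compact support, the commutators of $\chi$ with $T_r$ and with $\rho(-i\partial_x)$ are compact from $H^1$ to $L^2$. The functions $T_rv_j$ are even and tend to zero locally uniformly. Consequently

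$$
\|\chi v_j\|_*^2\to m/2,\qquad N(\chi v_j)\to m/2.
$$

Thus $m/2\le\Lambda(\omega)m^2/4$, which forces $m=0$. ∎

Ekeland's variational principle and Lemma 4 show that $J_\rho^*$ is attained. Lemma 4 also shows that $\mathcal S_\rho$ is compact, and that the set of maximizers is compact and upper semicontinuous in $\rho$.

*Genericity.* A remote window can influence the problem because the spectrum of a soliton is analytic. Exponential decay of the solitons themselves is known [17]. We need it for the linear modes too, and we use a version of Angenent's parameter trick [18].

**Lemma 5.** *Let $\rho=0$ and $\omega>0$. Suppose that $f\in H^1$ solves (4.1), and that $\varphi\in H^1$ solves $(\omega+\delta P)\varphi=Q'(f)\varphi+\mu f$ with $\mu\in\mathbb R$. Then $\hat f$ and $\hat\varphi$ are real analytic.*

*Proof.* Let $R_\xi=e^{i\xi x}(\omega+\delta P)^{-1}e^{-i\xi x}$, which is analytic in $\xi$ near $0$. By (Q1), $v_\xi=e^{i\xi x}(f,\varphi)$ is a fixed point of the real-analytic map

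$$
F(\xi,v)=\Big(R_\xi Q(v_1),\ R_\xi Q'(v_1)v_2+\mu R_\xi^2Q(v_1)\Big)
$$

on $H^1\times H^1$. The derivative $F_v$ at $(0,v_0)$ is compact, as in (Q3). Approximate it within $\frac12$ by a finite-rank operator $A$ whose coefficient functionals are pairings with $C_c^\infty$ functions. Then $Av_\xi$ is analytic in $\xi$.

The continuous curve $v_\xi$ solves $v-F(\xi,v)+Av=Av_\xi$, and the left side has an invertible $v$-derivative at $(0,v_0)$. By the analytic implicit function theorem, $v_\xi$ is analytic in $\xi$. Hence $\|x^jv_0\|_2\le C^{j+1}j!$, which proves the claim. ∎

*Proof of Theorem 2(i).* It remains to prove openness and density. On $\mathbb S$, the derivative of $\log J_\rho(f)$ in the direction $\dot\rho$ is $-(2\delta/h)\langle f,\dot\rho f\rangle$. It determines, and is determined by, the function

$$
\Phi_\rho(f)=\hat f^{\,2}/h\big(y(f)\big)\quad\text{restricted to }W.
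$$

At a maximizer the Hessian is Fredholm of index zero, by (Q3). We make two observations.

**(a)** *For $\rho=0$, $d\Phi_0$ is injective on the kernel of the Hessian at any maximizer $f$.* Let $\varphi$ be in the kernel. Differentiating (4.3) shows that the balanced multiple of $f$ and its variation satisfy the hypotheses of Lemma 5. So $\hat f$ and $\hat\varphi$ are analytic. If $d\Phi_0[\varphi]=0$, then $\hat f\hat\varphi$ is a constant multiple of $\hat f^2$ on $W$. By analyticity $\varphi$ is a multiple of $f$. It is tangent to $\mathbb S$, so it vanishes.

**(b)** *For small $\rho$, maximizers $f\ne\pm f^\sharp$ satisfy $\Phi_\rho(f)\ne\Phi_\rho(f^\sharp)$.* Suppose there are counterexamples $f_j,f_j^\sharp$ with $\rho_j\to0$. Along a subsequence they converge to maximizers of $J_0$ with the same $\Phi_0$. By analyticity these limits agree up to sign, and we may assume they agree. By the Fredholm property, a subsequence of $(f_j-f_j^\sharp)/\|f_j-f_j^\sharp\|_{H^1}$ converges to a unit vector in the kernel of the Hessian. This vector is annihilated by $d\Phi_0$, contrary to (a).

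By (a), the section $(f,\rho)\mapsto d_f\log J_\rho|_{\mathbb S}$ is transverse to zero near all maximizers of $J_0$. Shrink $\mathcal B$ so that (b) holds and all maximizers lie in this neighbourhood. The Sard–Smale theorem [19] then gives a dense set of $\rho$ for which all maximizers are nondegenerate, and hence finite in number.

For nearby $\rho$, every maximizer lies on one of the finitely many smooth branches through these points. By (b), the values of $\log J_\rho$ on branches not related by sign have distinct differentials in $\rho$. A small step in a direction on which these differentials differ leaves exactly one maximizing pair. This proves density.

Openness follows from upper semicontinuity and the implicit function theorem. ∎

*Persistence.* Regularity controls only real perturbations. The linearization may still be degenerate in imaginary directions, so the implicit function theorem is not available. We use parity instead.

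*Proof of Theorem 2(ii).* Treat the complex number $\lambda$ as an unknown, and supplement (2.5) by one real equation $C=0$. For $\ell=-1$ take $C=\operatorname{Re}\lambda-\gamma$. For $\ell>0$ take

$$
C=\int_0^1\Big[n_0e^{2t_aG}\|T_\Xi u\|_4^4+\ell\delta\beta\langle u,Pu\rangle-\gamma\|u\|_2^2\Big]d\zeta.
$$

Let $C_0$ be $C$ at $t_a=0$, and let

$$
K_0(u,\lambda)=(\lambda+\delta P)^{-1}\int_0^1n_0Q_\Xi(u)\,d\zeta.
$$

By Lemma 1, on a fixed neighbourhood of $\mathcal S_\rho$ in $Y\times\mathbb C$,

$$
\|(K,C)-(K_0,C_0)\|_{C^1}=O(b+|c|+t_a/b). \tag{4.6}
$$

We check the hypotheses of Lemma 6 in the Appendix. The symmetries follow from (Q1). By (Q2) and (Q3), the operators $(\lambda+\delta P)^{-1}Q_r'(f)$ are compact and norm continuous in $r$. Hence $DK_0$ is compact at points of $\mathcal S_\rho$.

Consider a solution of $u=K_0$, $C_0=0$ near $\mathcal S_\rho$. It is a constant $u=f$ with $(\lambda+\delta P)f=Q(f)$. Pairing with $f$ gives

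$$
\lambda=N/M-\delta y. \tag{4.7}
$$

So $\lambda$ is real, $C_0=0$ says that $f$ is balanced, and $f$ is a critical point of $J_\rho$.

The functional $J_\rho$ is real analytic there, with Fredholm Hessian, so it reduces locally to an analytic function of finitely many variables. Such a function is constant on the critical points near a given critical point [20]. Thus every solution close enough to $\mathcal S_\rho$ belongs to $\mathcal S_\rho$.

By regularity, the real points of $\mathcal S_\rho$ form a single pair $(\pm f_0,\omega_*)$. Let $(\varphi,\dot\lambda)$ be a real solution of the linearized system there. Linearizing (4.7) and $C_0=0$ shows that $\varphi$ is tangent to the set of balanced functions and that $\dot\lambda$ is the variation of $h-\delta y$. By (4.3), $\varphi$ lies in the kernel of the Hessian on that set, which we identify with $\mathbb S$ by rescaling. Hence $\varphi=0$ and $\dot\lambda=0$.

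Lemma 6 now gives a solution of $u=K$, $C=0$ within distance $r$ of $\mathcal S_\rho$. It is a pulse with gain $\operatorname{Im}\lambda$. For $\ell=-1$ this is the assertion. For $\ell>0$ we have $b/2=c\ell\delta$, so (2.4) and $C=0$ give $\operatorname{Im}\lambda=c\gamma$ exactly. ∎

*The parabolic dispersion law.* For $\rho=0$ there is a sharper statement along the soliton family that starts from the hyperbolic secant. Call a solution $(f,\omega)$ of (4.1), with $f\in X\setminus\{0\}$ and $\omega>0$, *nondegenerate* if the map

$$
(u,\lambda)\mapsto\big(u-K_0(u,\lambda),\ \operatorname{Re}\lambda-\omega,\ \operatorname{Im}\langle f,u(0)\rangle\big)
$$

has an invertible derivative there.

Repeat the proof of Theorem 1 with $t_a=b=c=\nu=0$, prescribing $\omega$ instead of $g$. This gives a nondegenerate soliton near a rescaled hyperbolic secant for every small $\omega$. By the implicit function theorem it depends analytically on $\omega$.

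**Proposition 1.** *Let $\rho=0$. Consider any real-analytic curve of even solitons with $\omega>0$ that continues this family. For all members $(f,\omega)$ outside a discrete set of parameter values, the following holds when $b>0$ and $\epsilon=b+|c|+t_a/b$ is small. Near $(f,0)$ there is exactly one pair $(u,g)$, up to phase, such that $u$ is a pulse with gain $g$ and propagation constant $\omega$. It satisfies*

$$
\|u-f\|_Y=O(\epsilon),\qquad g=\frac{\frac b2\|f'\|_2^2+cN(f)}{\|f\|_2^2}+O\big((b+|c|)\epsilon\big).
$$

*Proof.* Along the curve the derivatives form an analytic family of Fredholm operators of index zero, and one member is invertible. By the analytic Fredholm theorem, all members outside a discrete set are invertible. At such a member, (4.6) and the contraction mapping theorem give the pulse and the first estimate. The formula for $g$ follows from (2.4). ∎

## 5. Stability

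In the laser model of [1] one has $\operatorname{Im}n\ge0$, so (2.4) forces $g>0$. For constant coefficients it is well known that positive linear gain destabilizes the background (see [12]). The same mechanism shows that the stability conjecture of [1] fails in $H^1(\mathbb R)$.

**Theorem 3.** *Every pulse with $g>0$, of the DMGLE or of the unaveraged equation, is unstable in $H^1$, even modulo translations and phase rotations.*

*Proof.* Let $F$ be the period map of (2.2) on $H^1$, and put $t_*=t_a$. For the DMGLE let $F$ be the time-one map in the frame rotating with frequency $\omega$, and put $t_*=1$. The pulse gives a fixed point $u_0$ of $F$.

The map $F$ is smooth near $0$, and $F'(0)$ is a Fourier multiplier with spectral radius $e^{gt_*}>1$. A fixed point of a $C^2$ map whose derivative has spectral radius greater than one is unstable [21, Theorem 5.1.5]. Hence there is $\eta_0>0$ such that arbitrarily small $w$ satisfy $\|F^jw\|_{H^1}\ge\eta_0$ for some $j$.

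Fix such $w$ and $j$, and let the subscript $L$ denote translation by $L$. The sum of the pulse and the translated solution starting from $w$ solves the equation up to cubic cross terms. These tend to zero in $L^1_tH^1_x$ on bounded time intervals as $L\to\infty$. Gronwall's inequality gives

$$
F^j(u_0+w_L)=u_0+(F^jw)_L+o(1).
$$

It follows that

$$
\|F^j(u_0+w_L)\|_{H^1}^2\ge\|u_0\|_{H^1}^2+\eta_0^2-o(1).
$$

All translates and phase rotations of $u_0$ have the same norm, so the solution leaves a fixed neighbourhood of their orbit. ∎

## 6. Conclusions

Stationary solutions of the DMGLE exist, and so do exactly periodic pulses of the equation from which it is derived. Near threshold this holds for any period and any dispersion map, under the two explicit conditions of section 3. For strong maps with weak dissipation, the selection of a DMNLSE soliton is governed by the functional (4.2). These pulses persist for all time, whereas an averaging theorem controls only a finite interval.

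Several questions are not settled here.

- We have not shown that $\rho=0$ is regular for every map strength. If it is, Theorem 2 applies to the exactly parabolic dispersion law. Our unconditional existence results for that law are Theorem 1 and Proposition 1, and we do not determine how far the family in Proposition 1 extends.
- With the gain prescribed, Theorem 2 requires $b\le cd$. Other ratios are covered only with the propagation constant prescribed. The smallness constant $\varepsilon$ is not explicit.
- Theorem 3 does not exclude stability in weighted norms, or in models whose gain saturates with the total energy.

## Appendix: A parity lemma

The lemma below adapts a classical idea: a count modulo two can be read off from the fixed set of an involution. Phase rotations act by $(u,\lambda)\mapsto(e^{i\theta}u,\lambda)$. A pair $(K,C)$, with values in $Y\times\mathbb R$, is *equivariant* if $K$ commutes with this action and $C$ is invariant.

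**Lemma 6.** *Let $\mathcal S\subset(X\setminus\{0\})\times\mathbb C$ be compact and invariant under phase rotations and under conjugation $(f,\lambda)\mapsto(\bar f,\bar\lambda)$. Let $(K_0,C_0)$ be a smooth equivariant map from a neighbourhood of $\mathcal S$ in $Y\times\mathbb C$ to $X\times\mathbb R$, whose restriction to $X\times\mathbb C$ commutes with conjugation. Assume that:*

1. *$DK_0$ is compact at each point of $\mathcal S$;*
2. *the solution set of $u=K_0$, $C_0=0$ near $\mathcal S$ is exactly $\mathcal S$;*
3. *$\mathcal S$ contains exactly one pair of real points $(\pm f_0,\omega_*)$, and the linearized system there has no nonzero real solution.*

*Then, for every small $r>0$, every equivariant $(K,C)$ that is sufficiently $C^1$-close to $(K_0,C_0)$ on the $r$-neighbourhood of $\mathcal S$ has a solution of $u=K$, $C=0$ in that neighbourhood.*

*Proof.* We first reduce to finite dimensions. Let $E\subset X$ be a complex subspace of finite dimension $m$, spanned by real functions. Let $\Pi u$ be the orthogonal projection onto $E$ of the mean of $u$.

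Choose $r<\min_{\mathcal S}\|f\|$ small, and then $E$ large. By compactness we can arrange that hypothesis 2 holds on the $r$-neighbourhood, that $\|(I-\Pi)DK_0\|\le1/8$ there, and that $\|(I-\Pi)f\|\le r/10$ on $\mathcal S$.

Let $\mathcal O\subset E\times\mathbb C$ be the $r/4$-neighbourhood of the projection of $\mathcal S$. For $(v,\lambda)\in\overline{\mathcal O}$, the map

$$
w\mapsto(I-\Pi)K_0(v+w,\lambda)
$$

is a contraction on the ball $\|w\|\le r/4$ in $\ker\Pi$. Its values have norm at most $r/10+0.6r/8<r/4$. So the corresponding map for any nearby $K$ is also a contraction of that ball.

Inserting the fixed point $w$, we obtain

$$
\Psi(v,\lambda)=\big(v-\Pi K(v+w,\lambda),\ C(v+w,\lambda)\big)\in E\times\mathbb R.
$$

The zeros of $\Psi$ solve the original system, and $\Psi$ is uniformly close to the map $\Psi_0$ built from $(K_0,C_0)$.

Phase rotations act freely on $\mathcal O$. Thus $\Psi$ and $\Psi_0$ define sections of a real vector bundle of rank $2m+1$ over the $(2m+1)$-dimensional manifold $\mathcal O/S^1$. The map $\Psi_0$ has no zeros on the boundary. It suffices to show that its intersection number modulo two with the zero section is one, since that number is stable under small uniform perturbations.

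For $K_0$ the fixed point $w$ lies in $X$, so $\Psi_0$ commutes with conjugation. A point of $\mathcal O/S^1$ fixed by conjugation has a real representative. By hypothesis 3, exactly one zero is fixed, namely the class of $(v_0,\omega_*)$ with $v_0=\Pi f_0$.

Near this zero use the slice $\operatorname{Im}\langle v_0,v\rangle=0$, with coordinates

$$
\xi=(\operatorname{Re}v,\operatorname{Re}\lambda)\in\mathbb R^{m+1},\qquad\eta=(\operatorname{Im}v,\operatorname{Im}\lambda)\in\mathbb R^m.
$$

The real part of $\Psi_0$ has $m+1$ components and is even in $\eta$. The imaginary part has $m$ components and is odd in $\eta$. The derivative at the zero is therefore block diagonal, and its real block is invertible by hypothesis 3.

Add to the imaginary part a small generic multiple of $\eta$, multiplied by a cutoff that is even in $\eta$. This makes the zero nondegenerate. It preserves the symmetry and does not change the section on the fixed set of conjugation.

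The remaining zeros form a compact set on which conjugation acts freely. Transversality on the quotient provides a small symmetric perturbation, supported near that set, which makes them nondegenerate. They then occur in conjugate pairs, so the total number of zeros is odd. ∎

## References

1. G. Biondini, *Nonlinearity* **21**, 2849 (2008); arXiv:0810.2527.
2. I. R. Gabitov and S. K. Turitsyn, *Opt. Lett.* **21**, 327 (1996); M. J. Ablowitz and G. Biondini, *Opt. Lett.* **23**, 1668 (1998).
3. V. Zharnitsky, E. Grenier, C. K. R. T. Jones and S. K. Turitsyn, *Physica D* **152–153**, 794 (2001).
4. M.-R. Choi, D. Hundertmark and Y.-R. Lee, "Thresholds for existence of dispersion management solitons for general nonlinearities", arXiv:1508.05888.
5. M.-R. Choi, Y. Kang and Y.-R. Lee, "On dispersion managed nonlinear Schrödinger equations with lumped amplification", arXiv:2009.10381.
6. T.-S. Yang and W. L. Kath, *Physica D* **149**, 80 (2001).
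7. M. J. Ablowitz, T. P. Horikis and B. Ilan, *Phys. Rev. A* **77**, 033814 (2008).
8. B. G. Bale, S. Boscolo and S. K. Turitsyn, *Opt. Lett.* **34**, 3286 (2009).
9. J. Zweck, Y. Latushkin, J. L. Marzuola and C. K. R. T. Jones, "The essential spectrum of periodically stationary solutions of the complex Ginzburg–Landau equation", *J. Evol. Equ.* **21** (2021).
10. V. Shinglot and J. Zweck, "Floquet stability of periodically stationary pulses in a short-pulse fiber laser", *SIAM J. Appl. Math.* **84** (2024).
11. L. M. Hocking and K. Stewartson, *Proc. R. Soc. Lond. A* **326**, 289 (1972); N. R. Pereira and L. Stenflo, *Phys. Fluids* **20**, 1733 (1977).
12. W. van Saarloos and P. C. Hohenberg, *Physica D* **56**, 303 (1992).
13. A. Doelman, G. Hek and N. Valkhoff, *Physica D* **232**, 62 (2007).
14. R. Cipolatti, F. Dickstein and J.-P. Puel, "Existence of standing waves for the complex Ginzburg–Landau equation", arXiv:1404.6461.
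15. D. Foschi, *J. Eur. Math. Soc.* **9**, 739 (2007).
16. H. Brezis and E. Lieb, *Proc. Amer. Math. Soc.* **88**, 486 (1983).
17. W. R. Green and D. Hundertmark, "Exponential decay for dispersion managed solitons for general dispersion profiles", arXiv:1212.4004.
18. S. B. Angenent, *Proc. Roy. Soc. Edinburgh A* **115**, 91 (1990).
19. S. Smale, *Amer. J. Math.* **87**, 861 (1965).
20. J. Souček and V. Souček, *Comment. Math. Univ. Carolinae* **13**, 45 (1972).
21. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).
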